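\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Nelson's Trick for Commuting Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20 (Primary); 47A13, 15A27, 32E20 (Secondary)}
\keywords{Nelson's trick, And\^o's theorem, distinguished boundary,
commuting variety, polynomial hull}

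\begin{document}

\begin{abstract}
McCullough and Pascoe conjectured that Nelson's trick extends to commuting
pairs of matrices, and attributed its failure for triples to the
reducibility of the commuting variety. We show that the trick works for
commuting $d$-tuples of $n\times n$ contractions if and only if $d=1$,
$n\le 2$ or $(d,n)=(2,3)$. For pairs it is nevertheless true stably: every
commuting pair of strict contractions, bordered by enough zeros, lies in the
polynomial hull of the commuting unitary pairs. We characterize this stable
property in any number of variables, and prove that irreducibility is
equivalent to a version of the trick for tuples of small norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC(d,n)$ denote the variety of commuting $d$-tuples of complex
$n\times n$ matrices. Let $\cK(d,n)$ and $\cU(d,n)$ denote its subsets of
tuples of contractions and of unitaries. The \emph{distinguished boundary}
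of $\cK(d,n)$ is the smallest closed subset on which every polynomial in the
matrix entries attains its maximum modulus over $\cK(d,n)$. Nelson
\cite{Nelson} proved that for $d=1$ it is the unitary group. Von Neumann's
inequality follows at once.

McCullough and Pascoe \cite{MP} developed Nelson's argument into a geometric
method for constructing dilations, and applied it to the quantum annulus.
See \cite{Hartz} for an earlier use with commuting weighted shifts and
\cite{BPT} for a recent study of the case of one matrix. The paper
\cite{MP} ends with two problems. The first, whether the quantum annulus has
spectral constant $2$, has been settled \cite{Jin,LS,PT}. The second is the
conjecture that an argument of Nelson's type works in two variables and
proves And\^o's inequality \cite{Ando}. The reason offered is that
$\cC(2,n)$ is irreducible \cite{MT,Ger}, while reducibility is expected to
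put nonunitary points in the distinguished boundary when $d\ge3$.

That conjecture is stated informally. We read it as the assertion that the
distinguished boundary of $\cK(2,n)$ is $\cU(2,n)$. In this article we show
that it is false in this form and true in a stable form, and we determine
what irreducibility does control.

\subsection{Nelson discs}
Let $\DD$ denote the open unit disc and $\TT$ the unit circle. A
\emph{Nelson disc} is a tuple $F=(F_1,\dots,F_d)$ of rational $n\times n$
matrix functions, without poles in $\overline{\DD}$, such that
$F(t)\in\cU(d,n)$ for $t\in\TT$. Its \emph{center} is $F(0)$, which lies in
$\cK(d,n)$.

\begin{theorem}\label{t:fixed}
For positive integers $d$ and $n$, the following are equivalent.
\begin{enumerate}[(i)]\itemsep=4pt
\item Every element of $\cK(d,n)$ is the center of a Nelson disc.
\item The distinguished boundary of $\cK(d,n)$ is $\cU(d,n)$.
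\item $d=1$, or $n\le2$, or $(d,n)=(2,3)$.
\end{enumerate}
\end{theorem}

The case $n=2$ uses the idea behind the results of Drury \cite{Drury} and
Holbrook \cite{Holbrook} on $2\times2$ matrices. The case $(2,3)$ uses
irreducibility, and the quantum annulus appears in its proof. The first
failures occur at $(2,4)$ and $(3,3)$, where the commuting variety is still
irreducible \cite{Gur}.

\subsection{The stable trick}
Let $\cH(d,n)$ denote the polynomial hull of $\cU(d,n)$. Thus
$T\in\cH(d,n)$ means that
\[
 |f(T)|\le\max\{|f(U)|:U\in\cU(d,n)\}
\]
for every polynomial $f$ in the entries. Item (ii) above says that
$\cH(d,n)=\cK(d,n)$. To prove an inequality for $\|p(T)\|$ it would be
enough to have $T\oplus0_k$ in the hull, where $0_k$ is the zero tuple of
size $k$.

Let $\cX(d,n)$ denote the closure of the simultaneously diagonalizable
tuples. It is an irreducible algebraic cone, and it equals $\cC(d,n)$
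exactly when the latter is irreducible. A \emph{unitary dilation} of $T$ is
a tuple $U$ of commuting unitaries on a possibly infinite dimensional space
such that $p(T)$ is the compression of $p(U)$ for every polynomial $p$.

\begin{theorem}\label{t:stable}
For $T\in\cK(d,n)$, consider the following statements.
\begin{enumerate}[(i)]\itemsep=4pt
\item For each $0<r<1$ there is a $k$ such that $rT\oplus0_k\in\cH(d,n+k)$.
\item $T$ has a unitary dilation and $T\in\cX(d,n)$.
\end{enumerate}
Item (ii) implies item (i). Item (i) implies that $T$ has a unitary
dilation, and it implies item (ii) if $0$ is not a joint eigenvalue of $T$.
\end{theorem}

\begin{corollary}\label{c:pairs}
If $T$ is a commuting pair of $n\times n$ strict contractions, then
$T\oplus0_k\in\cH(2,n+k)$ for all large $k$. On the other hand, there is a
$T\in\cK(2,4)$ such that $T\oplus0_k\notin\cH(2,4+k)$ for every $k$.
\end{corollary}

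Since hulls are closed, the number of zeros in the first statement cannot be
bounded in terms of $n$. By Parrott's example \cite{Parrott}, the first
statement fails for triples. Thus the stable trick distinguishes two
variables from three, as anticipated in \cite{MP}.

\subsection{Irreducibility}
Irreducibility alone amounts to Nelson's trick for small tuples.

\begin{theorem}\label{t:irred}
The variety $\cC(d,n)$ is irreducible if and only if there is a $\rho>0$
such that $\rho\,\cK(d,n)\subseteq\cH(d,n)$.
\end{theorem}

\subsection{The distinguished boundary for pairs}
For a contraction $A$, let $D_A=(I-A^*A)^{\frac12}$ and let $\cD_A$ denote
its range. Call $(A,B)\in\cK(2,n)$ \emph{regular} if
\[
 \rank D_{AB}=\rank D_A+\rank D_B .
\]
In that case the formulas
\begin{equation}\label{e:U}
\begin{split}
 U(D_ABh,\,D_Bh)&=(D_Ah,\,D_BAh),\\
 U_*(D_{A^*}h,\,D_{B^*}A^*h)&=(D_{A^*}B^*h,\,D_{B^*}h)
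\end{split}
\end{equation}
define unitaries $U$ on $\cD_A\oplus\cD_B$ and $U_*$ on
$\cD_{A^*}\oplus\cD_{B^*}$. These are the data from which the minimal And\^o
lifts of $(A,B)$ and $(A^*,B^*)$ are built, and for a regular pair those
lifts are unique. See Ball and Sau \cite{BS}. An \emph{intertwiner} is a pair
of linear maps $\alpha:\cD_A\to\cD_{A^*}$ and $\beta:\cD_B\to\cD_{B^*}$ such
that
\[
 U_*(\alpha\oplus\beta)=(\alpha\oplus\beta)U.
\]
Peak points are taken with respect to the uniform closure of the polynomials
on $\cK(2,n)$.

\begin{theorem}\label{t:boundary}
Let $T=(A,B)\in\cK(2,n)$.
\begin{enumerate}[(a)]\itemsep=4pt
\item If $T$ is in the distinguished boundary, then
\[
 (\rank D_A)^2+(\rank D_B)^2\le n^2-n.
\]
\item If $T$ is regular, then $T\in\cH(2,n)$ if and only if there is an
intertwiner with $\alpha$ and $\beta$ unitary. In that case $T$ is the center
of a Nelson disc.
\item If $T$ is regular, then $T$ is a peak point if and only if the only
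intertwiner is $0$. There is a nilpotent peak point with $n=4$.
\end{enumerate}
\end{theorem}

So the obstruction for a regular pair is a mismatch between the And\^o
dilations of the pair and of its adjoint.

\subsection{Reader's guide}
Section~\ref{s:discs} constructs Nelson discs. Section~\ref{s:faces} gives
the counterexamples and completes the proof of Theorem~\ref{t:fixed}.
Theorems~\ref{t:stable} and~\ref{t:irred} and Corollary~\ref{c:pairs} are
proved in Section~\ref{s:hull}, and Theorem~\ref{t:boundary} in
Section~\ref{s:boundary}. Section~\ref{s:remarks} records what is left open.

\section{Nelson Discs in Low Dimensions}\label{s:discs}

\subsection{One matrix}
For $0\le\sigma\le1$, let $\theta_\sigma(t)=(t+\sigma)/(1+\sigma t)$. If a
contraction $C$ has singular value decomposition $W\diag(\sigma_j)W'$, then
\begin{equation}\label{e:nelson}
 C(t)=W\diag(\theta_{\sigma_j}(t))W'
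\end{equation}
is a Nelson disc with center $C$. This is the form of the trick used in
\cite{MP}. Applying a finite Blaschke product to each coordinate of a Nelson
disc gives another one.

Say $F$ has \emph{degree at most} $\delta$ if $F_i=P_i/q$, where the $P_i$
are matrix polynomials and $q$ is a scalar polynomial, all of degree at most
$\delta$.

\begin{lemma}\label{l:closed}
The centers of the Nelson discs of a given size and of degree at most
$\delta$ form a closed set.
\end{lemma}

\begin{proof}
We may take $q$ without zeros in $\DD$ and with $q(0)=1$. The coefficients of
$q$ are then bounded in terms of $\delta$. So are those of $P_i$, since
$P_i^*P_i=|q|^2I$ on $\TT$. Given a sequence of discs, pass to a subsequence
along which all coefficients converge. The limit $q$ has no zeros in $\DD$,
and the limits $P_i$ commute and satisfy $P_i^*P_i=|q|^2I$ on $\TT$. Each
$P_i/q$ is rational and bounded on $\DD$, so it has no poles in
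$\overline{\DD}$.
\end{proof}

\subsection{Tuples of size two}

\begin{proposition}\label{p:two}
If $n\le2$, then every $T\in\cK(d,n)$ is the center of a Nelson disc.
\end{proposition}

\begin{proof}
The case $n=1$ is immediate. Commuting $2\times2$ matrices are affine
functions of a single matrix, so the simultaneously diagonalizable tuples of
strict contractions are dense in $\cK(d,2)$. Let $T$ be such a tuple, and let
$\lambda_i,\mu_i$ be the eigenvalues of $T_i$ on the two common eigenvectors.
Reorder so that the hyperbolic distance from $\lambda_i$ to $\mu_i$ is
largest for $i=1$. By Pick's theorem there are Blaschke products $f_i$ of
degree at most two with $f_i(\lambda_1)=\lambda_i$ and $f_i(\mu_1)=\mu_i$.
Then $(f_i(T_1(t)))_i$ is a Nelson disc with center $T$. Its degree is
bounded independently of $T$, so Lemma~\ref{l:closed} applies.
\end{proof}

\subsection{Pairs of size three}

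\begin{lemma}\label{l:mobius}
Suppose $A$ and $B$ are diagonalizable $n\times n$ strict contractions and
$B=m(A)$, where $m$ is a M\"obius map of the sphere. If the circles $\TT$ and
$m^{-1}(\TT)$ are neither equal nor tangent, then $(A,B)$ is the center of a
Nelson disc whose degree is bounded in terms of $n$.
\end{lemma}

\begin{proof}
The disc $\Delta=m^{-1}(\DD)$ contains the eigenvalues of $A$, so it meets
$\DD$. There are three cases, and in each the degree bound is evident from
the construction.

\emph{One disc contains the other.} By symmetry assume $\DD\subseteq\Delta$.
Then $m$ maps $\DD$ into $\DD$, so there is a Blaschke product $f$ of degree
at most $n$ that agrees with $m$ at the eigenvalues of $A$. Use
$(A(t),f(A(t)))$.

\emph{The complement of $\Delta$ is a closed disc in $\DD$.} Choose an
automorphism $\psi_1$ of $\DD$ that carries this disc to $\{|z|\le c\}$. Both
$c/\psi_1$ and $m$ map $\Delta$ onto $\DD$, so $c/\psi_1=\psi_2\circ m$ for
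an automorphism $\psi_2$ of $\DD$. Replacing $(A,B)$ by
$(\psi_1(A),\psi_2(B))$, we may assume $AB=cI$. Thus $c^{-1/2}A$ lies in a
quantum annulus. Write $A=W\diag(\sigma_j)W'$, where
\[
 1=\sigma_0\ge\sigma_1\ge\dots\ge\sigma_n\ge\sigma_{n+1}=c .
\]
Let $\vartheta_j=\theta_{\sigma_j/\sigma_{j-1}}$ for $1\le j\le n+1$, and put
\[
 F_1=W\diag(\vartheta_1\cdots\vartheta_j)W',\qquad
 F_2=W'^*\diag(\vartheta_{j+1}\cdots\vartheta_{n+1})W^*.
\]
Both are unitary on $\TT$, and
$F_1F_2=F_2F_1=\vartheta_1\cdots\vartheta_{n+1}I$. Also $F(0)=(A,B)$.

\emph{The circles cross.} Let $\ell_1$ be a M\"obius map of $\DD$ onto the
upper half plane $\mathbb H$ that sends the crossing points to $0$ and
$\infty$. Then $\ell_1(\Delta)=e^{-i\gamma}\mathbb H$ with $0<|\gamma|<\pi$,
and $\ell_2=e^{i\gamma}\ell_1\circ m^{-1}$ also maps $\DD$ onto $\mathbb H$.
The matrices $\ell_1(A)$ and $\ell_2(B)=e^{i\gamma}\ell_1(A)$ have positive
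definite imaginary parts. Exchanging $A$ and $B$ if necessary, assume
$\gamma>0$. Diagonalizing the real and imaginary parts of $\ell_1(A)$ by a
common congruence gives
\[
 \ell_1(A)=G\diag(a_j)G^*,\qquad 0<\arg a_j<\pi-\gamma,
\]
with $G$ invertible.

For a proper arc $I\subset\TT$, let $\varphi_I$ be the M\"obius map of $\DD$
onto $\mathbb H$ that is negative exactly on $I$ and has $|\varphi_I(0)|=1$.
Its argument is $\pi$ times the harmonic measure of $I$. Hence
$\varphi_I\varphi_J=\varphi_{I\cup J}$ when $I$ and $J$ are adjacent and their
union is a proper arc. Fix an arc $J$ of length $2\gamma$, and arcs $I_j$
adjacent to $J$ of lengths $2\arg a_j$. The commuting functions
\[
 E_1=G\diag(|a_j|\varphi_{I_j})G^*,\qquad
 E_2=\varphi_JE_1=G\diag(|a_j|\varphi_{I_j\cup J})G^*
\]
have positive definite imaginary parts on $\DD$ and are self-adjoint on $\TT$
away from their poles. At $0$ they equal $\ell_1(A)$ and $\ell_2(B)$. Use
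$(\ell_1^{-1}(E_1),\ell_2^{-1}(E_2))$.
\end{proof}

\begin{proposition}\label{p:three}
Every element of $\cK(2,3)$ is the center of a Nelson disc.
\end{proposition}

\begin{proof}
Since $\cC(2,3)=\cX(2,3)$ \cite{MT}, the commuting pairs of strict
contractions in which each matrix has three distinct eigenvalues are dense in
$\cK(2,3)$. For such a pair, $B=m(A)$, where $m$ is the M\"obius map that
matches the eigenvalues. Replace $B$ by $\tau B$, with $\tau$ positive and
near $1$. The circles of Lemma~\ref{l:mobius} are then equal or tangent for
at most two values of $\tau$. Now apply Lemmas~\ref{l:mobius}
and~\ref{l:closed}.
\end{proof}

\section{Faces and Obstructions}\label{s:faces}

\subsection{Faces}
The \emph{face} of $T\in\cK(d,n)$ is
\[
 \Phi(T)=\{X\in\cK(d,n): X_i=T_i\text{ on }\ker D_{T_i}\text{ for each }i\}.
\]

\begin{lemma}\label{l:face}
There is an affine function that equals $1$ on $\Phi(T)$ and has modulus less
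than $1$ on the rest of $\cK(d,n)$. If $T\in\cH(d,n)$, then
$\cU(d,n)\cap\Phi(T)$ is not empty and $T$ lies in its polynomial hull.
\end{lemma}

\begin{proof}
Let $E_i$ be the projection onto $\ker D_{T_i}$. If all $E_i$ are $0$, there
is nothing to prove. Otherwise let
\[
 \varphi(X)=\frac{\sum_i\tr(E_iT_i^*X_i)}{\sum_i\tr E_i}.
\]
On $\cK(d,n)$ we have $|\varphi|\le1$, and $\varphi(X)=1$ exactly when
$X\in\Phi(T)$. Take $h=(1+\varphi)/2$. If $T\in\cH(d,n)$ and $f$ is a
polynomial, then $|f(T)|\le\max_{\cU(d,n)}|h^Nf|$ for all $N$. Let
$N\to\infty$.
\end{proof}

\subsection{Two examples}
Both examples exploit a relation on one vector that commuting unitaries must
propagate, as do those in \cite{Parrott,CD}. We use the following
observation. Let $U_1,U_2$ be commuting unitaries on $K_+\oplus K_-$, where
$K_\pm$ are eigenspaces of $U_1^*U_2$ for distinct eigenvalues $\omega_\pm$.
Suppose $e=e_++e_-$ is orthogonal to $U_1e$ and $U_2e$. The numbers
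$x_\pm=\langle U_1e_\pm,e_\pm\rangle$ satisfy $x_++x_-=0$ and
$\omega_+x_++\omega_-x_-=0$. Hence
\begin{equation}\label{e:perp}
 U_1e_+\perp e_+,\qquad U_1e_-\perp e_- .
\end{equation}
In particular, $\dim K_\pm\ge2$ if $e_\pm\ne0$.

For the first example, fix $0<c<1$. Choose unit vectors $e,v_1,v_2,g$ in
$\CC^4$ such that $\langle v_1,v_2\rangle=c$ and the other pairs are
orthogonal. Let
\begin{equation}\label{e:example}
 T_i=v_ie^*+gv_i^*,\qquad i=1,2.
\end{equation}
These are partial isometries, with $T_1T_2=T_2T_1=c\,ge^*$ and
$T_1^2=T_2^2=ge^*$.

\begin{lemma}\label{l:four}
Let $U_1,U_2$ be commuting unitaries on a finite dimensional space containing
$\CC^4$. If $U_ie=v_i$ and $U_iv_i=g$ for $i=1,2$, then
\[
 \dim\ker(U_1^2-U_2^2)\ge5 .
\]
In particular, the face of the pair \eqref{e:example} contains no pair of
unitaries.
\end{lemma}

\begin{proof}
The space $K=\ker(U_1^2-U_2^2)$ reduces both unitaries and contains $e$. On
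$K$, the operator $W=U_1^*U_2$ satisfies $W^2=I$. Let $K_\pm$ be its
eigenspaces. Since $\langle We,e\rangle=c$, we have
$\|e_\pm\|^2=(1\pm c)/2$. By \eqref{e:perp}, $\dim K_\pm\ge2$.

Suppose both dimensions equal two. Then $e_\pm,U_1e_\pm$ is an orthogonal
basis of $K_\pm$, so $U_1^2$ acts on $K_\pm$ as a unimodular scalar
$\zeta_\pm$. Therefore
\[
 0=\langle g,e\rangle=\langle U_1^2e,e\rangle
  =\zeta_+\frac{1+c}{2}+\zeta_-\frac{1-c}{2},
\]
which is impossible because $c\ne0$.
\end{proof}

\begin{lemma}\label{l:triple}
Let $e,v_1,v_2$ be an orthonormal basis of $\CC^3$, let
$v_3=(v_1+v_2)/\sqrt2$ and let $T_i=v_ie^*$. Then $T\in\cK(3,3)$ and
$\Phi(T)$ contains no triple of unitaries.
\end{lemma}

\begin{proof}
All products $T_iT_j$ vanish. If $U\in\cU(3,3)\cap\Phi(T)$, then $U_ie=v_i$,
so $e$ is cyclic. Since $U_1+U_2-\sqrt2\,U_3$ annihilates $e$, it is $0$.
Thus each eigenvalue $\omega$ of $W=U_1^*U_2$ satisfies $|1+\omega|=\sqrt2$,
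so $\omega=\pm i$. From $\langle We,e\rangle=0$ we get $\|e_+\|=\|e_-\|$. By
\eqref{e:perp} both eigenspaces have dimension at least two, which is
impossible in $\CC^3$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:fixed}}
Equation \eqref{e:nelson} and Propositions~\ref{p:two} and~\ref{p:three} show
that (iii) implies (i). If (i) holds, the maximum principle shows that the
distinguished boundary is contained in $\cU(d,n)$. Each $U\in\cU(d,n)$
belongs to it by Lemma~\ref{l:face}, since $\Phi(U)=\{U\}$. So (ii) holds.

If (iii) fails, then either $d\ge2$ and $n\ge4$, or $d\ge3$ and $n\ge3$.
Begin with the example of Lemma~\ref{l:four} or Lemma~\ref{l:triple},
respectively. Append identity matrices as further coordinates, and then copies
of the scalar tuple $(1,\dots,1)$ as direct summands, to obtain
$T\in\cK(d,n)$. A unitary tuple in $\Phi(T)$ fixes the added summands, so it
restricts to a unitary tuple in the face of the original example. There is
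none. By Lemma~\ref{l:face}, $T\notin\cH(d,n)$, and (ii) fails. \qed

\section{The Hull of the Commuting Unitaries}\label{s:hull}

\subsection{Operations on the hull}
Fix $d$ and write $\cH$ for the union of the sets $\cH(d,n)$. Note that
$\cH(d,n)\subseteq\cK(d,n)\cap\cX(d,n)$, since $\cK(d,n)$ is the intersection
of a compact convex set with a variety and $\cX(d,n)$ is a variety. By the
\emph{maximum principle} we mean the following fact. If a tuple of matrix
functions is holomorphic on $\DD$, continuous on $\overline\DD$ and maps
$\TT$ into $\cH$, then its value at $0$ is in $\cH$.

\begin{lemma}\label{l:ops}
Let $X\in\cH$.
\begin{enumerate}[(a)]\itemsep=4pt
\item $\cH$ is closed under unitary equivalence and direct sums, and contains
every commuting tuple of normal contractions.
\item If $f_1,\dots,f_d$ are in the unit ball of the polydisc algebra, then
$(f_1(X),\dots,f_d(X))\in\cH$.
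\item If $X$ is block upper triangular, then its block diagonal part is in
$\cH$.
\item If $\|G\|\,\|G^{-1}\|\le\kappa$, then $\kappa^{-1}GXG^{-1}\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hull of a product is the product of the hulls, and $\cH(d,1)$ is the
closed polydisc. This gives (a). For (b) we may assume the $f_i$ are
polynomials. Then $X\mapsto f(X)$ is a polynomial map that carries
$\cU(d,n)$ into $\cH(d,n)$, by (a).

For (c), multiply the $(j,k)$ block of each $X_i$ by $t^{k-j}$. The result is
a polynomial in $t$ and is unitarily equivalent to $X$ for $t\in\TT$.

For (d), by polar decomposition and scaling we may assume
$I\preceq G\preceq\kappa I$. The function $\kappa^{-s}G^sXG^{-s}$ is bounded
and holomorphic for $\operatorname{Re}s\ge0$, and lies in $\cH$ when
$\operatorname{Re}s=0$. By the Phragm\'en--Lindel\"of theorem it lies in
$\cH$ at $s=1$.
\end{proof}

In particular, $\cH$ is closed under multiplication by scalars in
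$\overline\DD$ and under adding zeros.

\subsection{Diagonalizable tuples}
Let $0<r<1$ and $\kappa\ge1$. We consider commuting tuples $T$ such that
\begin{equation}\label{e:cb}
 \|q(T)\|\le\kappa\max\{\|q(\lambda)\|:\lambda\in r\overline{\DD}^d\}
\end{equation}
for all matrix valued polynomials $q$. The inequality then extends to matrix
functions holomorphic near $r\overline{\DD}^d$.

Given a finite set $Z\subset\DD$, let $s$ denote the compression of the shift
to the span of the Szeg\H{o} kernels at the points of $Z$. Let $Q$ be the
$d$-fold tensor power of this span, viewed in $H^2(\DD^d)$, and let $S_i$ act
on $Q$ as $s$ in the $i$-th factor. The tuple $S$ is diagonalizable, and its
joint eigenvalues are the points of $Z^d$, each simple. Applying
\eqref{e:nelson} in each factor gives a Nelson disc $S(t)$ with center $S$.

\begin{lemma}\label{l:model}
Suppose $T$ is simultaneously diagonalizable and satisfies \eqref{e:cb}, and
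let $\kappa_0>\kappa$. There exist a finite set $Z$, a finite dimensional
Hilbert space $E$, subspaces $N\subseteq M\subseteq Q\otimes E$ invariant for
$S\otimes I_E$, and a matrix $G$ with $\|G\|\,\|G^{-1}\|\le\kappa_0$, such
that the compression of $S\otimes I_E$ to $M\ominus N$ is unitarily equivalent
to $GTG^{-1}$.
\end{lemma}

\begin{proof}
The joint eigenvalues of $T$ lie in $r\overline\DD^d$. Given $0<\delta<1$,
choose a finite $Z\subset r\overline\DD$ that contains $0$ and the eigenvalues
of every $T_i$. Take $Z$ so large that the Blaschke product $b$ with simple
zeros at $Z$ satisfies $|b|\le\delta$ on $r\overline\DD$. Let $P$ be the
projection of $H^2(\DD^d)$ onto $Q$. Note that $1\in Q$.

Let $p$ be a matrix polynomial with $\|p(S)\|\le1$. Define a rational matrix
function $q$ by
\[
 q\xi=p(S)(1\otimes\xi)=P(p\xi).
\]
Then $\|q\xi\|_{H^2}\le\|\xi\|$, and $q=p$ on $Z^d$. Hence $q(T)=p(T)$, and
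$p(S)$ is the compression of multiplication by $q$.

Fix $\lambda\in r\overline\DD^d$ and let $k$ be the Szeg\H{o} kernel of the
polydisc at $\lambda$. Then
$h=Pk=k\prod_i\bigl(1-\overline{b(\lambda_i)}b(z_i)\bigr)$, so on $\TT^d$,
\[
 \bigl|\,|k|^2-|h|^2\bigr|\le\varepsilon:=(1-r)^{-2d}\bigl((1+\delta)^{2d}-1\bigr).
\]
For unit vectors $\xi$ and $\eta$,
\[
\begin{split}
 \|k\|^2\langle q(\lambda)\xi,\eta\rangle
 &=\int_{\TT^d}|k|^2\langle q\xi,\eta\rangle\\
 &=\langle p(S)(h\otimes\xi),h\otimes\eta\rangle
 +\int_{\TT^d}(|k|^2-|h|^2)\langle q\xi,\eta\rangle .
\end{split}
\]
Since $\|h\|\le\|k\|$ and $\|k\|\ge1$, we get $\|q(\lambda)\|\le1+\varepsilon$.
By \eqref{e:cb}, $\|p(T)\|\le\kappa(1+\varepsilon)$. So for small $\delta$ the
unital homomorphism $p(S)\mapsto p(T)$ is well defined and has completely
bounded norm at most $\kappa_0$.

By Paulsen's similarity theorem \cite[Theorem~9.1]{Paulsen}, there is a $G$
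with $\|G\|\,\|G^{-1}\|\le\kappa_0$ such that $p(S)\mapsto Gp(T)G^{-1}$ is
completely contractive. By the theorems of Arveson and Stinespring, this map
is a compression of a $*$-representation of $B(Q)$, which can be taken to be a
finite multiple of the identity representation. The compression is
multiplicative on the algebra generated by $S$, so by Sarason's lemma
\cite{Sarason} the subspace has the form $M\ominus N$.
\end{proof}

The next proposition is the main step. Lemma~\ref{l:model} places a tuple
similar to $T$ in the hull, together with some unwanted eigenvalues. We show
that these can be rotated slightly while the tuple stays fixed. A supply of
rotated copies then allows them to be moved to $0$.

\begin{proposition}\label{p:diag}
If $T$ is simultaneously diagonalizable and satisfies \eqref{e:cb}, and
$\kappa'>\kappa$, then $\kappa'^{-1}T\oplus0_k\in\cH$ for some $k$.
\end{proposition}

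\begin{proof}
Write $\kappa'=\kappa_0\kappa_1$ with $\kappa_0>\kappa$ and $\kappa_1>1$.
Apply Lemma~\ref{l:model}, and put $X=S\otimes I_E$ and $T'=GTG^{-1}$. Let
$\nu$ be the diagonal tuple whose entries are the joint eigenvalues of $X$ on
$N$ and on $(Q\otimes E)/M$, with multiplicity.

Because $X$ is diagonalizable, there are invariant subspaces $L$ and $R$
giving algebraic direct sums $M=N\dotplus L$ and $Q\otimes E=M\dotplus R$. Let
$\Pi$ be the idempotent with kernel $L$ and range $N\dotplus R$. It commutes
with $X$. Since the joint eigenvalues of $S$ are simple, Lagrange
interpolation gives a $B(E)$-valued polynomial $\Xi$ with $\Xi(S)=\Pi$. Let
$\|\Xi\|_\infty$ be its supremum on $\TT^d$.

Suppose $\eta\in\TT$ and $|\eta-1|\,\|\Xi\|_\infty\le\kappa_1-1$. Put
\[
 Y_i(t)=\kappa_1^{-1}(S_i(t)\otimes I)\bigl(I+(\eta-1)\Xi(S(t))\bigr).
\]
For $t\in\TT$, diagonalize the commuting unitaries $S_i(t)$. This exhibits
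$Y(t)$ as a direct sum of tuples $(\lambda_1C,\dots,\lambda_dC)$, where
$\lambda\in\TT^d$ and $C=\kappa_1^{-1}(I+(\eta-1)\Xi(\lambda))$ is a
contraction. Each of these is in $\cH$, by \eqref{e:nelson}. By the maximum
principle,
\[
 Y(0)=\kappa_1^{-1}X\bigl(I+(\eta-1)\Pi\bigr)\in\cH .
\]

The subspaces $N$ and $M$ are invariant for $Y(0)$. The idempotent $\Pi$
induces $0$ on $M/N$, and the identity on $N$ and on $(Q\otimes E)/M$.
Triangularize the compressions of $Y(0)$ to $N$ and to $M^\perp$, and apply
Lemma~\ref{l:ops}(c). We obtain
\begin{equation}\label{e:arc}
 \kappa_1^{-1}(T'\oplus\eta\nu)\in\cH
\end{equation}
for all $\eta$ in an arc about $1$. The tuple $\nu$ does not depend on $\eta$.

Choose $J$ so large that every rotation of this arc contains a $J$-th root of
unity, and let $\Lambda=\bigoplus_{\omega^J=1}\omega\nu$. For each $t\in\TT$,
the tuple $t\Lambda$ is the direct sum of some $\eta\nu$, with $\eta$ in the
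arc, and a diagonal tuple of contractions. By \eqref{e:arc},
$\kappa_1^{-1}(T'\oplus t\Lambda)\in\cH$. The maximum principle gives
$\kappa_1^{-1}T'\oplus0_k\in\cH$, where $k$ is the size of $\Lambda$.

Finally, normalize $G$ so that $\|G\|=1$ and apply Lemma~\ref{l:ops}(d) to
$G^{-1}\oplus I_k$.
\end{proof}

Call a commuting tuple \emph{generic} if its first matrix has distinct nonzero
eigenvalues. A generic tuple is simultaneously diagonalizable. Near such a
tuple, the number of zeros can be held fixed.

\begin{lemma}\label{l:local}
Suppose $T$ is generic, $T\oplus0_k\in\cH$ and $\kappa>1$. Then
$\kappa^{-1}T'\oplus0_k\in\cH$ for all commuting tuples $T'$ sufficiently near
$T$.
\end{lemma}

\begin{proof}
The eigenvalues and eigenvectors of $T_1'$ are near those of $T_1$, and the
eigenvectors are common to all $T_i'$. Thus
$T_i'=G(T_i+g_i(T_1))G^{-1}$, where the $g_i$ are polynomials of degree at
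most $n$ with $g_i(0)=0$. As $T'\to T$ we may take $G\to I$ and $g_i\to0$.
Apply Lemma~\ref{l:ops}(b) with $f_i=\kappa^{-1/2}(z_i+g_i(z_1))$, and then
Lemma~\ref{l:ops}(d) to $G\oplus I_k$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:stable}}
Assume (ii) and fix $0<r<1$. Choose $r<\rho<r_1<1$ and $\kappa>1$ with
$\kappa^3r\le\rho$. Let $q=\sum q_\alpha z^\alpha$ be a matrix polynomial of
norm at most one on $r_1\overline\DD^d$. The dilation gives
$\|q(\rho T)\|\le1$. By Cauchy's estimates, for any commuting tuple $T'$,
\[
 \|q(\rho T')\|\le1+\sum_\alpha(\rho/r_1)^{|\alpha|}\,\|T'^\alpha-T^\alpha\|.
\]
The sum tends to $0$ as $T'\to T$, by dominated convergence. So there is a
neighborhood $\mathcal O$ of $T$ in $\cC(d,n)$ such that $\rho T'$ satisfies
\eqref{e:cb}, with $r_1$ in place of $r$, for all $T'\in\mathcal O$.

The nongeneric tuples form a proper subvariety of the irreducible variety
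$\cX(d,n)$. Take an irreducible algebraic curve in $\cX(d,n)$ that passes
through $T$ and is not contained in this subvariety. Parametrizing a branch at
$T$ gives a holomorphic map $\zeta\mapsto T(\zeta)$, from a neighborhood of
$\overline\DD$ into $\mathcal O$, such that $T(0)=T$ and $T(\zeta)$ is generic
for $\zeta\in\TT$.

By Proposition~\ref{p:diag}, for each $\zeta\in\TT$ there is a $k$ with
$\kappa^{-2}\rho T(\zeta)\oplus0_k\in\cH$. By Lemma~\ref{l:local} and
compactness, there is a single $k$ such that
$\kappa^{-3}\rho T(\zeta)\oplus0_k\in\cH$ for all $\zeta\in\TT$. The maximum
principle gives $\kappa^{-3}\rho T\oplus0_k\in\cH$, and (i) follows.

Now assume (i). For a matrix polynomial $p$ and unit vectors $\xi,\eta$, the
function $X\mapsto\langle p(X)\xi,\eta\rangle$ is a polynomial in the entries
of $X$. On commuting unitaries it is bounded by $\|p\|_\infty$, the supremum
of $\|p\|$ on $\TT^d$. Hence $\|p(rT)\|\le\|p\|_\infty$ for all $r<1$, and so
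for $r=1$. By Arveson's dilation theorem \cite[Chapter~7]{Paulsen}, $T$ has a
unitary dilation.

Suppose also that $0$ is not a joint eigenvalue, and choose a linear form
$\ell$ with $\ell(T)$ invertible. Fix $r$ and the corresponding $k$. Since
$\cH(d,n+k)\subseteq\cX(d,n+k)$, there are diagonalizable commuting tuples
$X^{(j)}$ that converge to $rT\oplus0_k$. The Riesz projections of
$\ell(X^{(j)})$ for the eigenvalues near those of $\ell(rT)$ commute with
$X^{(j)}$ and converge to $I_n\oplus0_k$. Restrict $X^{(j)}$ to the range of
this projection, and identify the range with $\CC^n$ by the first coordinate.
This gives diagonalizable tuples that converge to $rT$. Thus
$T\in\cX(d,n)$. \qed

\begin{proof}[Proof of Corollary~\ref{c:pairs}]
Every $T\in\cK(2,n)$ satisfies item (ii) of Theorem~\ref{t:stable}, by
\cite{Ando} and \cite{MT}. This gives the first statement.

For the second, let $T$ be the pair \eqref{e:example} and let
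$\lambda=(\frac12,0)$. Suppose $T\oplus\lambda I_k\in\cH$. By
Lemmas~\ref{l:face} and~\ref{l:four}, $k\ge1$, and every unitary pair $U$ in
the face of $T\oplus\lambda I_k$ satisfies $\rank(U_1^2-U_2^2)\le k-1$. So the
$k\times k$ minors of $X_1^2-X_2^2$ vanish on these pairs, and hence, by
Lemma~\ref{l:face}, at $T\oplus\lambda I_k$. But at that point
$X_1^2-X_2^2=0\oplus\frac14I_k$, a contradiction.

Now let $\psi$ be an automorphism of the bidisc with $\psi(\lambda)=0$. By
Lemma~\ref{l:ops}(b), applied to $\psi^{-1}$, we have
$\psi(T)\oplus0_k\notin\cH$ for every $k$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:irred}}
If $\rho\,\cK(d,n)\subseteq\cH(d,n)$, then the cone $\cX(d,n)$ contains a
neighborhood of $0$ in $\cC(d,n)$. So $\cC(d,n)=\cX(d,n)$ is irreducible.

For the converse we use a theorem of Sadullaev \cite{Sad}. Let $E$ and $K$ be
compact subsets of an irreducible affine algebraic variety, with $E$ not
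pluripolar in the variety. Then there is a constant $C$ such that
$\max_K|f|\le C^{\deg f}\max_E|f|$ for all polynomials $f$.

Suppose $\cC(d,n)$ is irreducible. The map $(G,\Lambda)\mapsto G\Lambda G^{-1}$,
defined for $G$ invertible and $\Lambda$ a diagonal tuple, is then dominant.
So on a nonempty Zariski open set it is a submersion into the smooth locus of
$\cC(d,n)$. This open set meets the submanifold on which $G$ and the
$\Lambda_i$ are unitary. That submanifold is totally real of maximal
dimension, so no open piece of it is pluripolar. Hence its image $\cU(d,n)$ is
not pluripolar. Let $C$ be Sadullaev's constant for $E=\cU(d,n)$ and
$K=\cK(d,n)$, and let $0<\rho<1/C$.

Since $E$ is invariant under multiplication by $\TT$, the homogeneous parts
$f_j$ of a polynomial $f$ satisfy $\max_E|f_j|\le\max_E|f|$. Thus, for
$T\in\cK(d,n)$,
\[
 |f(\rho T)|\le\sum_j\rho^j|f_j(T)|\le(1-\rho C)^{-1}\max_E|f|.
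\]
Apply this to $f^N$, take $N$-th roots and let $N\to\infty$. We conclude that
$\rho T\in\cH(d,n)$. \qed

\section{The Distinguished Boundary for Pairs}\label{s:boundary}

A contraction $A$ is the direct sum of a unitary from $\ker D_A$ onto
$\ker D_{A^*}$ and a strict contraction from $\cD_A$ to $\cD_{A^*}$. A
contraction that agrees with $A$ on $\ker D_A$ is obtained by replacing the
second summand with an arbitrary contraction. We use repeatedly that the
center of a nonconstant holomorphic disc in $\cK(2,n)$ is not a peak point.

\subsection{The proof of Theorem~\ref{t:boundary} item (a)}
The argument is a complex analog of the rank bound for extreme points in
semidefinite programming \cite{Pataki}. Let $a=\rank D_A$ and $b=\rank D_B$.
Varying the second summands of $A$ and $B$ freely gives an affine subspace
$\mathcal A$ of $\CC^{2n^2}$ of dimension $a^2+b^2$. Near $T$ it consists of
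pairs of contractions.

The variety $\cC(2,n)$ is irreducible of dimension $n^2+n$ \cite{MT,Ger}. So
each component of $\mathcal A\cap\cC(2,n)$ has dimension at least
$a^2+b^2-(n^2-n)$. If this number is positive, then $T$ is the center of a
nonconstant holomorphic disc in $\cK(2,n)$. Hence peak points satisfy the
inequality. It defines a closed set, and the distinguished boundary is the
closure of the set of peak points by Bishop's theorem
\cite[Chapter~II]{Gamelin}. \qed

\subsection{The face of a regular pair}
We use the standard feedback calculus for unitary colligations. Given a
unitary $W=\begin{pmatrix}C&L\\R&M\end{pmatrix}$ with $\|M\|<1$ and a
contraction $Z$ between the appropriate spaces, let
\[
 W[Z]=C+LZ(I-MZ)^{-1}R .
\]
Thus $W[Z]h=h'$ if and only if $W(h,Zy)=(h',y)$ for some $y$. Let
\[
 J_A=\begin{pmatrix}A&D_{A^*}\\D_A&-A^*\end{pmatrix}:
 \CC^n\oplus\cD_{A^*}\to\CC^n\oplus\cD_A .
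\]
On the second summand of $A$, the map $\alpha\mapsto J_A[\alpha]$ is the
M\"obius automorphism of the matrix ball that sends $0$ to $A|_{\cD_A}$. So it
is a bijection from the contractions $\alpha:\cD_A\to\cD_{A^*}$ onto the
contractions that agree with $A$ on $\ker D_A$. Moreover, $J_A[\alpha]$ is
unitary exactly when $\alpha$ is.

\begin{proposition}\label{p:regular}
If $T=(A,B)$ is regular, then
$(\alpha,\beta)\mapsto(J_A[\alpha],J_B[\beta])$ is a bijection from the
contractive intertwiners onto $\Phi(T)$.
\end{proposition}

\begin{proof}
We must show that $J_A[\alpha]$ and $J_B[\beta]$ commute if and only if
$Z=\alpha\oplus\beta$ satisfies $U_*Z=ZU$. Let $C=AB$. Define a unitary $W_1$
by $W_1(h,u_A,u_B)=(h'',y_A,y_B)$, where
\[
 (h',y_B)=J_B(h,u_B),\qquad(h'',y_A)=J_A(h',u_A).
\]
Define $W_2$ in the same way, applying $J_A$ first. Both have $(1,1)$ entry
$C$. Write $L_j,R_j,M_j$ for their other entries. Then
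\begin{align*}
 R_1h&=(D_ABh,D_Bh), & L_1^*h&=(D_{A^*}h,D_{B^*}A^*h),\\
 R_2h&=(D_Ah,D_BAh), & L_2^*h&=(D_{A^*}B^*h,D_{B^*}h).
\end{align*}

Unitarity gives $R_j^*R_j=I-C^*C$ and $L_jL_j^*=I-CC^*$. By regularity, $R_j$
and $L_j^*$ are onto. So \eqref{e:U} does define unitaries, with $R_2=UR_1$
and $L_2^*=U_*L_1^*$. Also $\|M_j\|<1$, since $M_j^*M_j=I-L_j^*L_j$. From
$M_jL_j^*=-R_jC^*$ we get $M_2U_*=UM_1$. Thus
$W_2=(I\oplus U)W_1(I\oplus U_*^*)$, and
\[
 J_A[\alpha]J_B[\beta]=W_1[Z],\qquad
 J_B[\beta]J_A[\alpha]=W_2[Z]=W_1[U_*^*ZU].
\]
Since $L_1$ is one-to-one and $R_1$ is onto, $W_1[Z]$ determines
$Z(I-M_1Z)^{-1}$, and hence $Z$. The two products therefore agree exactly when
$Z=U_*^*ZU$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:boundary} items (b) and (c)}
If $T\in\cH(2,n)$, then Lemma~\ref{l:face} and Proposition~\ref{p:regular}
give a unitary intertwiner. Conversely, given one,
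\[
 F(t)=(J_A[t\alpha],\,J_B[t\beta])
\]
is a Nelson disc with center $T$. This proves (b).

If there is a nonzero intertwiner, scale it to be contractive. The same
formula then gives a nonconstant disc in $\cK(2,n)$ with center $T$, so $T$ is
not a peak point. If there is none, then $\Phi(T)=\{T\}$, and $T$ is a peak
point by Lemma~\ref{l:face}.

Finally, let $(A,B)$ be the nilpotent pair \eqref{e:example}. It is regular,
since $D_A$ and $D_B$ have rank two and $\|AB\|<1$. Put $s=\sqrt{1-c^2}$,
$w_1=(v_2-cv_1)/s$ and $w_2=(v_1-cv_2)/s$. Then $w_1,g$ and $w_2,g$ are
orthonormal bases of $\cD_A$ and $\cD_B$. Taking $h=e,g,v_2,w_2$ in
\eqref{e:U} gives
\begin{align*}
 U(w_1,0)&=(0,w_2), & U(0,g)&=(g,0),\\
 U(g,0)&=(sw_1,cg), & U(0,w_2)&=(-cw_1,sg).
\end{align*}
The compressions of $U$ to $\cD_A$ and to $\cD_B$ are nonzero $2\times2$
nilpotents, hence irreducible, and $\cD_A$ is not invariant for $U$. It
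follows that $U$ and the projection onto $\cD_A$ have no nontrivial common
reducing subspace.

For an intertwiner $Z=\alpha\oplus\beta$, the operator $Z^*Z$ commutes with
both, so it is scalar. A nonzero intertwiner would thus be a multiple of a
unitary one, which Lemma~\ref{l:four} and Proposition~\ref{p:regular} exclude.
Hence $(A,B)$ is a peak point. \qed

\section{Further remarks}\label{s:remarks}

\subsection{And\^o's inequality}
Our proof of Corollary~\ref{c:pairs} uses And\^o's theorem. The corollary is a
geometric form of that theorem, not an independent proof of it. If summands
other than zero are allowed, a proof by Nelson discs can be extracted from the
work of Agler and McCarthy \cite{AM}. They realize a generic strictly
contractive pair as the compression, to a co-invariant subspace, of
$(s\otimes I,\Psi(s))$, where $s$ is a compressed shift and $\Psi$ is a
rational inner matrix function. That larger pair is the center of the Nelson
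disc $(s(t)\otimes I,\Psi(s(t)))$. Theorem~\ref{t:fixed} shows that some
enlargement is unavoidable once $n\ge4$.

\subsection{Open questions}
Theorem~\ref{t:boundary} does not describe the whole distinguished boundary.
We do not know whether its rank inequality is sharp for large $n$. Nor do we
know whether the padded pairs in Corollary~\ref{c:pairs} are centers of Nelson
discs.

Let $\rho_n$ be the largest number such that
$\rho_n\,\cK(2,n)\subseteq\cH(2,n)$. Theorems~\ref{t:fixed} and~\ref{t:irred}
show that $\rho_n=1$ for $n\le3$ and $0<\rho_n<1$ for $n\ge4$. Is
$\inf_n\rho_n$ positive? An affirmative answer would be a dimension free form
of the irreducibility of the variety of commuting pairs.

\end{document}
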